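\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathop{{}\mathbb E}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\noi}{\noindent}
\newcommand{\blt}{\noindent --\, }
\title{A coin-tossing proof of the first linear programming bound in its dimension form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Samorodnitsky \cite{sam} derived the first linear programming bound from a stronger statement: if a binary code $C$ has distance $d=\lfloor\delta n\rfloor$, then the projections of its points on the characters of weight at most $\big(\frac12-\sqrt{\delta(1-\delta)}\big)n+o(n)$ span a space of dimension at least $|C|/2d$. We give a one-page proof of this theorem, with no eigenfunctions of Hamming balls, no estimates for Krawtchouk polynomials and no counting of walks. The proof compares the probability that two codewords agree on $m$ random coordinates with the probability that a fair coin and a biased coin, each tossed $m$ times, show the same number of heads.

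A few more lines raise the dimension to $(1-o(1))\,|C|$, and extend the theorem to every alphabet.
\end{abstract}

\section{Introduction}

\noi A binary code of length $n$ and distance at least $d$ is a set $C\subseteq\cube$ any two of whose points differ in at least $d$ coordinates. Write $A(n,d)$ for the size of the largest such set. For $0<\delta<\frac12$, the \emph{first linear programming bound} is the inequality
\[
\limsup_{n\to\infty}\frac1n\log_2A\big(n,\lfloor\delta n\rfloor\big)~\le~H(\rho_0),
\qquad \rho_0=\frac12-\sqrt{\delta(1-\delta)},
\]
where $H$ is the binary entropy function.

\noi McEliece, Rodemich, Rumsey and Welch \cite{mrrw} proved it by applying the theory of orthogonal polynomials to Delsarte's linear program \cite{dels}. A second group of proofs \cite{ft,ns,bn,ns1} rests on the largest eigenvalue of a Hamming ball, which for radius $r$ is about $2\sqrt{r(n-r)}$. Linial and Loyfer \cite{ll} replaced the eigenvalue by an asymptotic count of walks between two adjacent levels of the cube. More recently, Alrabiah and Guruswami \cite{ag} deduced the bound from properties of the pretty good measurement and the strong converse for classical--quantum channels. Their paper and \cite{oai} also improve the bound; see \cite{barg} for a comparison of the two.

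\noi Our subject is a theorem of Samorodnitsky, which traces the bound to the near independence of certain vectors attached to the codewords. Let $1_x$ be the indicator function of $x\in\cube$, let $\Lambda_r$ be the orthogonal projection on the span of the characters of weight at most $r$ (see Section~\ref{subsec:backg}), and put
\[
D_r(C)~=~\dim\operatorname{span}\{\Lambda_r1_x:~x\in C\}.
\]
We give a short proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{sam}}]\label{thm:main}
For every $0<\delta<\frac12$ there is an integer-valued function $r(n)=\rho_0n+o(n)$ such that every code $C\subseteq\cube$ of distance at least $d=\lfloor\delta n\rfloor\ge1$ satisfies
\[
D_{r(n)}(C)~\ge~\frac{|C|}{2d}.
\]
\end{theorem}

\noi Some remarks on the statement and on the proof follow.

\blt The first linear programming bound is an immediate consequence, because $D_r(C)\le\sum_{k\le r}\binom nk\le2^{H(r/n)n}$ for $r\le n/2$.

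\blt The proof has one random experiment. Take a vector of weight $\rho n$, pick $m$ of its coordinates at random, and toss them again with a fair coin. For large $n$, the weight is unchanged with probability roughly $\big(\frac12+\sqrt{\rho(1-\rho)}\big)^m$. Two distinct codewords agree on the chosen coordinates with probability at most about $(1-\delta)^m$. We show that $D_{\rho n}(C)/|C|$ is at least the difference of these two probabilities. The two bases are equal at $\rho=\rho_0$, and this is where the constant comes from.

\blt From \cite{sam} we keep the inequality that bounds the rank of a matrix by its first two moments, and the plan of estimating a sum over pairs of codewords from both sides. The positivity behind the lower estimate is Delsarte's. The remaining ingredients of \cite{sam} are the Perron eigenfunction of a ball, the estimate of its eigenvalue quoted from \cite{ft}, and a calculation with convolutions. None of these is needed here.

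\blt The closest argument is that of Linial and Loyfer \cite{ll}, and the idea of using a flat test function together with an operator that moves many coordinates is theirs. They bound $|C|$ only, but their test function can also be fed into the rank inequality of \cite{sam}. Their multiplier $(n-2|z|)^m$ must have odd degree, so as to stay below $(n-2d)^m$ when $|z|$ is close to $n$. This forces them to work on two levels, and to count the walks from each level to the other by their patterns of up and down steps. Our contribution is to replace the walk by re-tossing. The multiplier becomes a probability that decreases with $|z|$, parity plays no role, and one level suffices. The count of walks gives way to the binomial theorem and one application of the Cauchy--Schwarz inequality.

\subsection{Two extensions}

\noi The same argument shows that the factor $\frac1{2d}$ can be replaced by one that tends to $1$. It also gives an explicit radius.

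\begin{proposition}\label{pro:almost}
Let $0<\delta<\frac12$ and $r(n)=\lceil\rho_0n+n^{2/3}\rceil$. If $n$ is large enough in terms of $\delta$, then every code $C\subseteq\cube$ of distance at least $\lfloor\delta n\rfloor$ satisfies
\[
D_{r(n)}(C)~\ge~\big(1-e^{-\delta\sqrt n/2}\big)\,|C|.
\]
\end{proposition}

\noi For linear $C$, the ratio $D_r(C)/|C|$ is the fraction of the cube within distance $r$ of the dual code \cite{sam}. In that case the proposition also follows from the covering theorem of \cite{ns1} and concentration of measure.

\noi Nor does the argument depend on the alphabet being binary. For $C\subseteq\mathbb Z_q^n$, define $D_r(C)$ as above, using the characters of $\mathbb Z_q^n$ and complex dimension.

\begin{proposition}\label{pro:qary}
Let $q\ge2$ and $0<\delta<1-\frac1q$. Then the conclusion of Theorem~\ref{thm:main} holds for codes in $\mathbb Z_q^n$, with $\rho_0$ replaced by
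\[
\rho_q~=~\frac1q\Big(\sqrt{(q-1)(1-\delta)}-\sqrt\delta\Big)^2.
\]
\end{proposition}

\noi This is the radius that appears in the known $q$-ary version of the first linear programming bound.

\noi {\bf Organization of this paper}: The next subsection fixes notation. Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. The two propositions, on which that proof does not depend, are treated in Section~\ref{sec:ext}.

\subsection{Background, definitions, and notation}\label{subsec:backg}

\noi Addition in $\cube$ is modulo $2$, and $|z|$ is the number of non-zero coordinates of $z$. Thus $|x+y|$ is the distance from $x$ to $y$. The character $W_\alpha(x)=(-1)^{\sum_i\alpha_ix_i}$ is said to have weight $|\alpha|$. We use the identities
\[
W_\alpha(x)W_\alpha(y)=W_\alpha(x+y),\qquad W_\alpha(x)W_\beta(x)=W_{\alpha+\beta}(x).
\]
The characters are an orthonormal basis for the uniform probability measure on $\cube$, so $\Lambda_r1_x=2^{-n}\sum_{|\alpha|\le r}W_\alpha(x)W_\alpha$. Consequently $D_r(C)$ is the rank of the matrix $\big(W_\alpha(x)\big)_{x\in C,\,|\alpha|\le r}$. Equivalently, it is the dimension of the span of the restrictions $W_\alpha|_C$ with $|\alpha|\le r$. In particular, $D_r(C)$ is nondecreasing in $r$, and $D_n(C)=|C|$.

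\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\noi Let $C$ be a code of distance at least $d$ with $N\ge1$ points, and let $0\le r\le n$ and $1\le m\le n$ be integers. Sums over $x,y$ run over $C\times C$.

\noi Choose a uniformly random set $I$ of $m$ coordinates, and then a uniformly random vector $u$ among the $2^m$ vectors that vanish outside $I$. Independently, choose two independent uniformly random vectors $\alpha,\beta$ of weight $r$. Thus $\alpha+u$ is $\alpha$ with the coordinates in $I$ tossed again. Put
\[
f(z)=\E W_\alpha(z),\qquad Q=\sum_{x,y}f^2(x+y),\qquad p=\Pr\{|\alpha+u|=r\},\qquad\gamma=\Big(1-\frac dn\Big)^m.
\]

\noi {\bf The dimension is at least $N^2/Q$.} The symmetric matrix with entries $f(x+y)=\E W_\alpha(x)W_\alpha(y)$ has rank at most $D_r(C)$, since its columns are combinations of the vectors $W_\alpha|_C$. Its eigenvalues sum to $Nf(0)=N$, and their squares sum to $Q$. The Cauchy--Schwarz inequality, applied to the non-zero eigenvalues, gives
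\begin{equation}\label{eq:rank}
D_r(C)~\ge~N^2/Q.
\end{equation}

\noi {\bf Bounding $Q$.} Let $g(z)=\E W_u(z)$. Given $I$, the mean of $W_u(z)$ is $1$ if $z$ vanishes on $I$, and is $0$ otherwise. So $g(z)$ is the probability that $I$ misses the support of $z$. Hence $g(0)=1$, and $0\le g(z)\le\gamma$ for $|z|\ge d$.

\noi Let $F(v)=\sum_{x,y}W_v(x+y)=\big(\sum_xW_v(x)\big)^2\ge0$. Then
\begin{equation}\label{eq:key}
N+\gamma Q~\ge~\sum_{x,y}f^2(x+y)\,g(x+y)~=~\E F(\alpha+u+\beta)~\ge~p\cdot\E F(\alpha+\beta)~=~pQ.
\end{equation}
The first inequality separates the pairs $x=y$ from the rest, and both equalities hold by independence. For the second inequality, use $F\ge0$ to discard the outcomes with $|\alpha+u|\ne r$. The law of $\alpha+u$ is invariant under permutations of the coordinates. Therefore, conditioned on $|\alpha+u|=r$, it is again a uniform vector of weight $r$, independent of $\beta$.

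\noi By (\ref{eq:key}) we have $N/Q\ge p-\gamma$, and so by (\ref{eq:rank})
\begin{equation}\label{eq:finite}
D_r(C)~\ge~(p-\gamma)\,N.
\end{equation}

\noi {\bf Comparing $p$ with $\gamma$.} Fix $\rho_0<\rho<\frac12$ and $m$. Take $r=\lfloor\rho n\rfloor$ and $d=\lfloor\delta n\rfloor$, and let $n\to\infty$. The probability that $\alpha$ has $k$ ones in $I$ tends to $\binom mk\rho^k(1-\rho)^{m-k}$. The weight is then preserved exactly when the $m$ new tosses also give $k$ ones, which has probability $\binom mk2^{-m}$. By the Cauchy--Schwarz inequality and the binomial theorem,
\begin{equation}\label{eq:coins}
\lim_{n\to\infty}p~=~\frac1{2^m}\sum_{k=0}^m\binom mk^2\rho^k(1-\rho)^{m-k}
~\ge~\frac{\big(\sqrt\rho+\sqrt{1-\rho}\big)^{2m}}{2^m(m+1)}
~=~\frac{\big(\frac12+\sqrt{\rho(1-\rho)}\big)^m}{m+1}.
\end{equation}
Since $\rho(1-\rho)>\rho_0(1-\rho_0)=\big(\frac12-\delta\big)^2$, we have $\frac12+\sqrt{\rho(1-\rho)}>1-\delta$. So we can fix $m$ for which the right side of (\ref{eq:coins}) exceeds $(1-\delta)^m=\lim\gamma$. Then $p-\gamma$, which does not depend on $C$, tends to a positive constant. In particular it is at least $\frac1{2d}$ for all large $n$.

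\noi Finally, let $r^*(n)\le n$ be the least $r$ such that $D_r(C)\ge|C|/2d$ for all codes of length $n$ and distance at least $d$. By (\ref{eq:finite}), for each $\rho>\rho_0$ we have $r^*(n)\le\rho n$ once $n$ is large. Hence $r(n)=\max\{r^*(n),\lceil\rho_0n\rceil\}$ is $\rho_0n+o(n)$, and it has the required property. \qed

\section{Proof of Propositions~\ref{pro:almost} and~\ref{pro:qary}}\label{sec:ext}

\noi We keep the notation of Section~\ref{sec:main}.

\subsection{Proof of Proposition~\ref{pro:almost}}

\noi Take $d=\lfloor\delta n\rfloor$, $m=\lfloor\sqrt n\rfloor$ and $r=r(n)-m$, with $n$ large. We first check that $p\ge2\gamma$. Put $a=\frac{r-m}n$ and $b=\frac{n-r-m}n$, and reveal the coordinates in $I$ one at a time. Whatever has been seen so far, the next coordinate of $\alpha$ is $1$ with probability at least $a$, and is $0$ with probability at least $b$. As in (\ref{eq:coins}), this gives
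\[
p~\ge~\frac1{2^m}\sum_{k=0}^m\binom mk^2a^kb^{m-k}~\ge~\frac1{m+1}\Big(\frac{a+b}2+\sqrt{ab}\Big)^m.
\]
Here $a=\rho_0+n^{-1/3}+O(n^{-1/2})$ and $b=1-a-O(n^{-1/2})$. The function $\sqrt{\rho(1-\rho)}$ has a positive derivative at $\rho_0$. So for some $c=c(\delta)>0$ and all large $n$,
\[
\frac{a+b}2+\sqrt{ab}~\ge~\big(1+cn^{-1/3}\big)\Big(1-\frac dn\Big).
\]
Therefore $p/\gamma\ge(1+cn^{-1/3})^m/(m+1)$, which tends to infinity.

\noi Once $p\ge2\gamma$, inequality (\ref{eq:key}) gives $\gamma Q\le N$. Now repeat the proof of (\ref{eq:rank}) with $\alpha+u$ in place of $\alpha$. This vector has weight at most $r+m=r(n)$, and $\E W_{\alpha+u}=fg$. Thus
\[
D_{r(n)}(C)~\ge~\frac{N^2}{\sum_{x,y}f^2(x+y)\,g^2(x+y)}~\ge~\frac{N^2}{N+\gamma^2Q}~\ge~\frac N{1+\gamma}~\ge~(1-\gamma)N.
\]
It remains to note that $\gamma\le e^{-dm/n}\le e^{-\delta\sqrt n/2}$ for large $n$. \qed

\subsection{Proof of Proposition~\ref{pro:qary}}

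\noi Use the characters $W_\alpha(x)=\exp\big(\frac{2\pi i}q\sum_j\alpha_jx_j\big)$ and write $x-y$ in place of $x+y$. Let $u$ be uniform among the $q^m$ vectors that vanish outside $I$. The function $f$ is real and even, because $-\alpha$ has the same law as $\alpha$. The function $g$ is the same probability as before, and $F(v)=\big|\sum_xW_v(x)\big|^2\ge0$. The law of $\alpha+u$ is invariant under permuting the coordinates, and under permuting the non-zero symbols in any one coordinate. So, conditioned on having weight $r$, it is again uniform. The proofs of (\ref{eq:rank}), (\ref{eq:key}) and (\ref{eq:finite}) therefore apply unchanged.

\noi Write $1-\frac1q=\sin^2\theta$ and $\delta=\sin^2\eta$, with $0<\eta<\theta<\frac\pi2$. Then $\rho_q=\sin^2(\theta-\eta)$. Any $\rho$ with $\rho_q<\rho<1-\frac1q$ equals $\sin^2\varphi$ for some $\theta-\eta<\varphi<\theta$. A re-tossed coordinate is now non-zero with probability $\sin^2\theta$, so (\ref{eq:coins}) becomes
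\[
\lim_{n\to\infty}p~=~\sum_{k=0}^m\binom mk^2(\sin\theta\sin\varphi)^{2k}(\cos\theta\cos\varphi)^{2(m-k)}~\ge~\frac{\cos^{2m}(\theta-\varphi)}{m+1}.
\]
Since $\cos^2(\theta-\varphi)>\cos^2\eta=1-\delta$, we can choose $m$, and then $r(n)$, as in Section~\ref{sec:main}. \qed

\end{document}
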